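\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Which Lie algebras deform to polynomial Frobenius integrable Hamiltonian systems?}
\author{Claude}
\date{Autonomous unpublished manuscript}
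\maketitle

\begin{abstract}
We determine all finite-dimensional real Lie algebras of Hamiltonians that can be deformed, polynomially in the times, to Frobenius integrable systems spanning the original distribution. They are exactly the algebras with no compact simple quotient. More precisely, the largest rank of a polynomial solution of the Frobenius condition in a Lie algebra $\g$ is $\dim\g-\dim\kk+\rk\kk$, where $\kk$ is the largest compact semisimple quotient of $\g$, and this rank can be attained at all times simultaneously. This settles a problem of B\l aszak, Marciniak and Sergyeyev. The results are applied to the conformal, Poincar\'e and rotation algebras and to multi-time Schr\"odinger equations.
\end{abstract}

\section{Introduction}

Hamiltonians that fail to commute do not in general generate a common multi-time flow. Compatibility can be restored by letting them depend explicitly on the times, and systems obtained in this way include the Painlev\'e equations and their hierarchies. It is natural to ask when the time dependence can be taken polynomial. We use the following terminology.

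\begin{definition}
Let $\g$ be a finite-dimensional real Lie algebra with bracket $\{\cdot,\cdot\}$. Polynomials $H_1,\dots,H_p\in\g[t_1,\dots,t_p]$ form a \emph{Frobenius family} if
\begin{equation}\label{zc}
\frac{\partial H_i}{\partial t_j}-\frac{\partial H_j}{\partial t_i}+\{H_i,H_j\}=0,\qquad i,j=1,\dots,p.
\end{equation}
The \emph{rank} of the family at $t\in\R^p$ is $\dim\spn\{H_1(t),\dots,H_p(t)\}$.
\end{definition}

When $\g$ consists of functions on a Poisson manifold $(M,\pi)$, condition (\ref{zc}) guarantees that the systems $d\xi/dt_i=\pi dH_i$ have common local solutions. In terms of $\omega=\sum H_i\,dt_i$ it says that the connection $d-\omega$ is flat. In particular, it is preserved by polynomial substitutions of the times in $\omega$ and by homomorphisms of Lie algebras.

B\l aszak, Marciniak and Sergyeyev \cite[Problem 1]{BMS} asked under which conditions $\g$ has a Frobenius family of full rank, whether the family is unique, and how to compute it. Their main theorem treats algebras with a nontrivial center and a nilpotent subalgebra of codimension one. It underlies the construction of Painlev\'e-type systems in \cite{BMD,BDM}. Later, B\l aszak, Marciniak and Szablikowski \cite{BMSz} solved the triangular form of (\ref{zc}) formally in an arbitrary Lie algebra and evaluated the solution in two solvable subalgebras of the hereditary algebra. Analytic solutions are classical, since the Maurer--Cartan form in any chart of a Lie group is one. The charts given by products of exponentials were studied by Wei and Norman \cite{WN}, who showed that for solvable algebras they can be chosen regular everywhere. We know of no earlier criterion for the existence of polynomial solutions, nor of an algebra previously shown to have none of full rank.

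In this paper we give a necessary and sufficient condition. Section 2 contains the main result, Theorem \ref{main}, and the construction of the deformations. Keeping the rank full at all times in the general case uses a variant of Pinchuk's map \cite{P} due to Fernandes and Jelonek \cite{FJ}. Section 3 contains the obstruction, which is the harder half: in a compact Lie algebra, the rank of a Frobenius family never exceeds the rank of the algebra, whatever the degrees and the number of times. Its proof relies on the resolution of turning points by Kedlaya \cite{K} and Mochizuki \cite{M}. Section 4 gives applications.

\section{Non-autonomous deformations of an arbitrary Lie algebra}

Let $h_1,\dots,h_n$ be a basis of $\g$. A \emph{polynomial deformation} of this basis is a Frobenius family with $p=n$ and $H_i(0)=h_i$. We call it \emph{nondegenerate} if it has rank $n$ at every $t\in\R^n$, and \emph{triangular} if each $H_i$ depends only on $t_1,\dots,t_{i-1}$. If the $h_i$ are functionally independent Hamiltonians and $\pi$ is nondegenerate, a deformation is nondegenerate exactly when the fields $\pi dH_i$ span the same distribution as the fields $\pi dh_i$ at all times. The existence question of \cite{BMS} thus reads as follows.

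\begin{problem}
Which Lie algebras have nondegenerate polynomial deformations?
\end{problem}

Let $\mathfrak r$ be the radical of $\g$, and let $\kk$ be the sum of the compact simple ideals of $\g/\mathfrak r$. This is the largest compact semisimple quotient of $\g$. We write $\rk\kk$ for the dimension of its maximal abelian subalgebras.

\begin{theorem}\label{main}
Let $\g$ be a real Lie algebra of dimension $n$. Every Frobenius family in $\g$, in any number of times, has rank at most
\begin{equation}\label{bound}
n-\dim\kk+\rk\kk
\end{equation}
at every time, and some Frobenius family has exactly this rank at every time. Moreover, the following conditions are equivalent:
\begin{itemize}
\item[a)] $\g$ has no compact simple quotient, that is, $\kk=0$;
\item[b)] some Frobenius family in $\g$ has rank $n$ at some time;
\item[c)] some basis of $\g$ has a triangular polynomial deformation;
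\item[d)] every basis of $\g$ has a nondegenerate polynomial deformation.
\end{itemize}
\end{theorem}

We begin with the construction. For any ordered basis put
\begin{equation}\label{tri}
H_i=U_{i-1}h_i,\qquad U_i=e^{t_1\ad h_1}\cdots e^{t_i\ad h_i},\qquad U_0=1,
\end{equation}
where $(\ad x)y=\{x,y\}$. This formula is known, cf.\ \cite{WN} and \cite[Section 2]{BMSz}. Each $U_i$ is an automorphism of $\g$, so $\partial U_{i-1}/\partial t_j=(\ad H_j)U_{i-1}$ for $j<i$. Hence
\[
\frac{\partial H_i}{\partial t_j}=\{H_j,H_i\},\qquad j<i,
\]
which is (\ref{zc}) for triangular families. Given $H_1,\dots,H_{i-1}$, these linear equations and the initial value determine $H_i$. Thus (\ref{tri}) is the only triangular solution with $H_i(0)=h_i$. Let $\Delta(t)$ be the determinant of $H_1,\dots,H_n$ in the basis $h_1,\dots,h_n$. It does not depend on $t_n$, and $\Delta(0)=1$.

Recall that a real semisimple algebra is \emph{quasi-split} if it has a Borel subalgebra defined over $\R$. Split algebras, and complex algebras regarded as real ones, are quasi-split.

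\begin{theorem}\label{explicit}
Suppose that $\kk=0$.
\begin{itemize}
\item[i)] There is a basis of $\g$ such that $h_1,\dots,h_q$ are $\ad$-nilpotent and span $\{\g,\g\}$, while $h_{q+1},\dots,h_n$ lie in a Cartan subalgebra. For every such basis the $H_i$ in (\ref{tri}) are polynomials.
\item[ii)] If $\g/\mathfrak r$ is zero or quasi-split, there is a basis for which the $H_i$ in (\ref{tri}) are polynomials and $\Delta\equiv1$.
\end{itemize}
\end{theorem}

\begin{proof}
i) Let $\mathfrak s$ be a Levi subalgebra. Then $\{\g,\g\}=\mathfrak s+\{\g,\mathfrak r\}$, and the elements of $\{\g,\mathfrak r\}$ are $\ad$-nilpotent. The span of the nilpotent elements of $\mathfrak s$ is invariant under inner automorphisms, so it is an ideal. By the Iwasawa decomposition it meets every noncompact simple ideal nontrivially, so it equals $\mathfrak s$. Nilpotent elements of $\mathfrak s$ act nilpotently in every finite-dimensional representation, in particular on $\g$. Hence $\{\g,\g\}$ has a basis of $\ad$-nilpotent elements. For a Cartan subalgebra $\mathfrak c$, the Fitting decomposition gives $\g=\mathfrak c+\{\g,\g\}$, so the basis can be completed as stated.

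The first $q$ exponentials in (\ref{tri}) are polynomial. The others are applied only to elements of the nilpotent algebra $\mathfrak c$. They preserve $\mathfrak c$, and their restrictions to it are polynomial.

ii) First let $\g$ be solvable, and put $\mathfrak n=\{\g,\g\}$. By Engel's theorem the basis in i) can be chosen so that $\{\mathfrak n,h_i\}\subset\spn\{h_1,\dots,h_{i-1}\}$ for $i\le q$. Then $H_i-h_i\in\spn\{h_1,\dots,h_{i-1}\}$ for $i\le q$, and $H_i-h_i\in\mathfrak n$ for $i>q$. Thus $\Delta\equiv1$.

If $\mathfrak s$ is quasi-split, write $\mathfrak s=\mathfrak u\oplus\mathfrak b_0$, where $\mathfrak b_0$ is a Borel subalgebra and $\mathfrak u$ is the nilradical of an opposite one. Then $\g=\mathfrak u\oplus\mathfrak b$, and $\mathfrak b=\mathfrak b_0+\mathfrak r$ is solvable. Take a basis $h_1,\dots,h_l$ of $\mathfrak u$ as in Engel's theorem, followed by the basis of $\mathfrak b$ just constructed. The operator $U_l$ is polynomial and has determinant one. The vectors $U_l^{-1}H_i$ with $i\le l$ are a unitriangular transform of $h_1,\dots,h_l$. Those with $i>l$ form the triangular deformation of the basis of $\mathfrak b$. Both claims follow.
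\end{proof}

In case i) the polynomial $\Delta$ may have real zeros. We avoid them by a change of times.

\begin{lemma}\label{times}
For every nonzero real polynomial $\Delta(t_1,\dots,t_{n-1})$ there is a polynomial map $T:\R^n\to\R^n$ such that neither the Jacobian of $T$ nor $\Delta\circ T$ has a real zero.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. Fernandes and Jelonek \cite[Section 2]{FJ} constructed an explicit polynomial map $\Psi:\R^2\to\R^2$ with nowhere vanishing Jacobian and image in $(0,\infty)\times\R$. Apply $\Psi$ successively to the pairs of coordinates $(s_1,s_n),\dots,(s_{n-1},s_n)$. The result is a polynomial local diffeomorphism $T_1$ of $\R^n$ with image in $(0,\infty)^{n-1}\times\R$.

For any nonzero polynomial $\Delta(t_1,\dots,t_k)$ there are $c>0$ and polynomials $b_j(t_1,\dots,t_{j-1})$ such that $|\Delta|\ge c$ whenever $t_j>b_j$ for all $j\le k$. Indeed, write $\Delta=\sum_{j\le d}a_jt_k^j$ with $a_d\neq0$, and choose $c,b_1,\dots,b_{k-1}$ for $a_d$ by induction. Put
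\[
b_k=1+c^{-1}\sum_{j<d}(1+a_j^2).
\]
The case $d=0$ is clear, and for $d\ge1$ we get $|\Delta|\ge t_k^{d-1}\bigl(ct_k-\sum_{j<d}|a_j|\bigr)\ge c$.

Take $k=n-1$. The equations $t_j=s_j+b_j(t_1,\dots,t_{j-1})$ for $j<n$, together with $t_n=s_n$, define a polynomial automorphism $T_2$. The map $T=T_2\circ T_1$ has the required properties.
\end{proof}

The upper bound in Theorem \ref{main} comes from the following statement, proved in Section 3.

\begin{theorem}\label{compact}
Let $\kk$ be any Lie subalgebra of $\mathfrak u(N)$, and let $\omega=\sum_{i=1}^pH_i\,dt_i$ be a Frobenius family in $\kk$. There are an abelian subalgebra $\mathfrak a\subset\kk$ and a polynomial map $\Phi:\R^p\to\mathfrak a$ such that $\omega$ restricts to zero on every irreducible algebraic curve in $\C^p$ on which $\Phi$ is constant. Consequently, the rank of the family is at most $\rk\kk$ at every time.
\end{theorem}

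\begin{proof}[Proof of Theorem \ref{main}]
The image of a Frobenius family under $\g\to\kk$ is a Frobenius family. A compact semisimple algebra embeds in some $\mathfrak u(N)$, so the image has rank at most $\rk\kk$. The kernel of $\g\to\kk$ has dimension $n-\dim\kk$. This proves the bound (\ref{bound}). It also shows that b) implies a), because $\rk\kk<\dim\kk$ when $\kk\ne0$.

Both c) and d) imply b), and a) implies c) by Theorem \ref{explicit}. Assume a). Take $\omega$ from Theorem \ref{explicit} i) and $T$ from Lemma \ref{times}. Then $T^*\omega$ is a Frobenius family of rank $n$ at every time. A linear change of times gives it any prescribed basis as its value at the origin, which proves d).

Finally, for arbitrary $\g$ let $\g'$ be the preimage of a maximal abelian subalgebra of $\kk$. Its dimension is (\ref{bound}). Its Levi factor is the sum of the noncompact simple ideals of $\g/\mathfrak r$, so it satisfies a). Applying d) to $\g'$ shows that the bound is attained at every time.
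\end{proof}

\begin{remark}
The triangular deformation of a given ordered basis is unique. Without triangularity uniqueness fails for $n\ge2$, since one can pull back by polynomial automorphisms tangent to the identity at the origin. The family $T^*\omega$ is in general not triangular. Theorem \ref{explicit} ii) gives triangularity and nondegeneracy together. We do not decide whether they can be combined for the remaining algebras, such as $\mathfrak{so}(4,1)$.
\end{remark}

\begin{remark}
The order of the basis matters. If $h_1$ is central and $\{h_2,h_3\}=h_3$, then (\ref{tri}) gives $H_3=e^{t_2}h_3$, while interchanging $h_2$ and $h_3$ gives polynomials. The first ordering meets the stated hypotheses of \cite[Theorem 1]{BMS}. That theorem should therefore be read with its nilpotent subalgebra being an ideal, as it is in the applications given there.
\end{remark}

\section{Frobenius families in compact Lie algebras}

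To prove Theorem \ref{compact} we put $V=\C^N$ and study the flat connection $\nabla=d-\omega$ on $\C^p$ at infinity. Unitarity controls $\nabla$ along real lines. A Chern class computation extends this control to all complex curves going to infinity. The map $\Phi$ will collect the exponential factors of the solutions.

We first recall the results that we need. Let $Y$ be a smooth complex projective variety, $D\subset Y$ a divisor with simple normal crossings, and $\nabla$ a flat connection on $V\otimes\OO_Y(*D)$. Here $*D$ allows poles of any order along $D$, and we use the analytic topology. A \emph{lattice} is a locally free $\OO_Y$-submodule $E$ of rank $N$ with $E(*D)=V\otimes\OO_Y(*D)$. We call $E$ \emph{good} if it is unramifiedly good in the sense of \cite[Chapter 2]{M}. This means that at each $y\in D$ the formal completion splits into nonzero summands,
\begin{equation}\label{good}
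\widehat E_y=\bigoplus_{\phi\in I_y}\widehat E_{y,\phi},\qquad
(\nabla-d\phi)\widehat E_{y,\phi}\subset\widehat E_{y,\phi}\otimes\Omega^1_Y(\log D).
\end{equation}
The index set $I_y\subset\OO_y(*D)/\OO_y$ is a good set of irregular values. In particular, the difference of two distinct elements is a unit divided by a monomial in the local equations of $D$. The following facts are in \cite[Chapter 2]{M}; see also \cite{H,ES}.

\begin{itemize}
\item[(G1)] The decomposition (\ref{good}) is unique, and for $y'$ near $y$ the set $I_{y'}$ is the image of $I_y$. Let $B$ be a component of $D$ through $y$. Divide $I_y$ into classes $J$, two elements being in one class if their difference has no pole along $B$. Near $y$, the completion of $E$ along $B$ has a $\nabla$-invariant decomposition $\bigoplus_JE_J$. At each $y'\in B$ near $y$, the completion of $E_J$ is the sum of the $\widehat E_{y',\phi}$ coming from $J$.
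\item[(G2)] The residues of the connections $\nabla-d\phi$ define a holomorphic endomorphism $R_B$ of $E|_B$. Its eigenvalues are constant and are called the \emph{exponents} of $E$. The residues along different components commute at their common points.
\end{itemize}

The theorem of Kedlaya and Mochizuki (\cite[Theorem 8.1.3 and Section 5.3]{K}, \cite[Theorem 16.2.1 and Section 2.7]{M}) gives the following for our connection on $\C^p$.

\begin{itemize}
\item[(G3)] There are a smooth projective $X$ and a morphism $X\to\PP^p$ that is an isomorphism over $\C^p$, such that $X\setminus\C^p$ is a divisor with simple normal crossings and the following holds. On every smooth finite cover of $X$ with simple normal crossing boundary and sufficiently divisible ramification indices along the boundary, the pull-back of $\nabla$ has a good lattice, the Deligne--Malgrange lattice.
\end{itemize}

Fix a $\mathbb Q$-linear subspace $W\subset\C$ with
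\[
\C=\mathbb Q\oplus W,\qquad i\R\subset W.
\]
We call a good lattice \emph{normalized} if all its exponents lie in $W$. Suppose that a curve germ through $y$, not contained in $D$, meets the components $B$ with multiplicities $m_B$. The pull-back of $E$ to it is good, with residue $\sum m_BR_B(y)$. By (G2), the pull-back of a normalized lattice is therefore normalized. Over $\C((z))$ a normalized lattice is unique. Indeed, the decomposition by irregular values is unique, and a logarithmic lattice is determined by a choice of representatives of its exponents modulo $\Z$, while $W\cap\Z=0$.

\begin{lemma}\label{cover}
There is a smooth finite Galois cover $Y\to X$ such that the preimage $D$ of $X\setminus\C^p$ has simple normal crossings and $\nabla$ has a normalized lattice on $Y$.
\end{lemma}

\begin{proof}
Kawamata's construction \cite[Theorem 1-1-1]{KMM} provides such Galois covers with any prescribed ramification index $m$ along the boundary. For sufficiently divisible $m$ there is a good lattice $E$, by (G3). Replacing $m$ by $lm$ multiplies the exponents, taken modulo $\Z$, by $l$. We may thus assume that they lie in $\Z+W$.

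Replacing $E$ by $E(B)$ lowers all exponents along $B$ by one. Replacing $E$ by the kernel of its projection onto a generalized eigenbundle of $R_B$ raises the corresponding exponent by one. Both operations preserve (\ref{good}) and leave the exponents along other components unchanged. Finitely many of them move all exponents into $W$.
\end{proof}

The next lemma is the classical formal splitting, carried out inside $\kk$. It is the place where compactness is used.

\begin{lemma}\label{line}
Let $A\in\kk((z))$. A formal gauge transformation $g$ with $g(0)=1$ takes $d+A\,dz$ to
\[
d+dQ+L\,\frac{dz}{z},\qquad Q\in z^{-1}\kk[z^{-1}],\quad L\in\kk[[z]],
\]
where the coefficients of $Q$ commute with one another and with those of $L$. In particular, $V[[z]]$ is a normalized lattice.
\end{lemma}

\begin{proof}
We use induction on the pole order $k$, and we construct $g$ as a $z$-adically convergent product of factors $\exp(z^jx)$ with $j\ge1$ and $x\in\kk$. For $k\le1$ there is nothing to prove. Let $A=az^{-k}+\cdots$ with $k\ge2$. Since $\ad a$ is semisimple, $\kk=\kk_a\oplus[a,\kk]$, where $\kk_a$ is the centralizer of $a$. The factor $\exp(z^jx)$ adds $[a,x]$ to the coefficient of $z^{j-k}$ and does not change the earlier coefficients. We can therefore move all coefficients of $A$ into $\kk_a$, and then apply the induction hypothesis to $A-az^{-k}$ in $\kk_a$.

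The joint eigenspaces of the coefficients of $Q$ give the decomposition (\ref{good}). The exponents are the eigenvalues of $L(0)\in\mathfrak u(N)$, so they are imaginary.
\end{proof}

We now need two facts about surfaces. The first is a version, for our normalization, of Mochizuki's vanishing of the parabolic Chern numbers of Deligne--Malgrange bundles \cite{M}. We prove it directly.

\begin{lemma}\label{chern}
A normalized lattice $E$ on a smooth projective surface $S$ has $\ch_2(E)=0$.
\end{lemma}

\begin{proof}
\emph{Degrees along $D$.} Let $B$ be a component of $D$, and let $F\subset E|_B$ be the generalized eigenbundle of $R_B$ for an exponent $\alpha$. Let $r$ be its rank. We show that $\deg F=0$.

Near $y\in B$ choose coordinates $(z_y,w)$ with $B=\{z_y=0\}$, and choose representatives of the $\phi\in I_y$. Put $\psi_y=\sum r_\phi\phi$, where $r_\phi$ is the rank of the part of $F$ in $\widehat E_{y,\phi}$. For each class $J$ pick $\phi_J\in J$ and put $r_J=\sum_{\phi\in J}r_\phi$. The operators $\nabla_{\partial_w}-\partial_w\phi_J$ on the $E_J|_B$ commute with $R_B$, so they induce a meromorphic connection on $\det F$. Add to it the form $d\bigl((\sum_Jr_J\phi_J-\psi_y)|_B\bigr)$, and call the result $\nabla^y$.

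Formally at $y$, the connection $\nabla^y$ is induced by the logarithmic connections $\nabla-d\phi$ in (\ref{good}). It is therefore holomorphic, except for at most a simple pole when $y$ lies on a second component $B'$. The residue there is $\tr(R_{B'}(y)|_{F_y})\in W$. On overlaps,
\[
\nabla^y-\nabla^{y'}=r\alpha\,d\log(z_{y'}/z_y)+d(\psi_{y'}-\psi_y),
\]
with the functions on the right restricted to $B$. The functions $\psi_{y'}-\psi_y$ form a cocycle in $\OO_B$, and $d:H^1(B,\OO_B)\to H^1(B,\Omega^1_B)$ is zero. The residue theorem thus gives
\[
\deg F=-r\alpha\,B^2-\sum_{B'\ne B}\ \sum_{y\in B\cap B'}\tr(R_{B'}(y)|_{F_y}).
\]
The right-hand side lies in $W$, and the left-hand side is an integer. Hence $\deg F=0$.

\emph{The Chern character.} Let $a\in H^1(S,\End E\otimes\Omega^1)$ be the Atiyah class \cite{A}. The class $\tr(a\cup a)\in H^2(S,\Omega^2)$ is a nonzero multiple of $\ch_2(E)$. Choose $k$ larger than the orders of all poles of $\nabla$ in frames of $E$, and of all $d\phi$. The principal part of $\nabla$ is a global section $\Theta$ of $\End E\otimes(\Omega^1(kD)/\Omega^1)$. Writing $\partial$ for connecting homomorphisms, we have $a=\pm\partial\Theta$, and so
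\[
\tr(a\cup a)=\pm\partial\beta,\qquad\beta=\tr(\Theta\cup a)\in H^1\bigl(D,\Omega^2(*D)/\Omega^2\bigr).
\]
The class $\beta$ can be computed from local frames of $E$ given only modulo $\OO(-lD)$, where $l=k+1$.

Choose a finite set $\Sigma\subset D$ that contains the crossing points and meets every component. Cover $D$ by $D\setminus\Sigma$ and disjoint small neighborhoods of the points of $\Sigma$. There are no triple intersections. We choose frames adapted to the decompositions (G1), as follows.

Over $B\setminus\Sigma$, the summands $E_J$ form a vector bundle on a thickening of a finite unramified cover of this open Riemann surface. Such a bundle is trivial, since the cover is a Stein curve. We use a frame of it, which gives a frame of $E$ up to permutation of the summands, and hence a well-defined connection. At a crossing point with $D=\{zw=0\}$, take a frame modulo $(z^l,w^l)$ adapted to (\ref{good}). Lift it to frames modulo $z^l$ and modulo $w^l$ adapted to (G1) for the two branches. These glue to a frame modulo $(zw)^l$. At the other points of $\Sigma$, take any adapted frame.

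On an overlap along $B=\{z=0\}$ the transition matrix is now block diagonal, with blocks $g_J$. Up to sign, $a$ is represented by $\bigoplus g_J^{-1}dg_J$. Also $\Theta=\bigoplus d\phi_J\cdot1_{E_J}+R_B\,dz/z$. Therefore $\pm\beta$ is represented by
\[
d\Bigl(\sum_J\phi_J\,d\log\det g_J\Bigr)+\frac{dz}{z}\wedge\tr\Bigl(R_B\bigoplus_Jg_J^{-1}dg_J\Bigr).
\]
Since there are no triple intersections, the first term is $d$ of a cocycle in $\Omega^1(*D)/\Omega^1$. Its image under $\partial$ lies in the image of $d:H^2(S,\Omega^1)\to H^2(S,\Omega^2)$, which is zero.

For each $B$, the second term comes from $H^1(B,\Omega^2(B)|_B)=H^1(B,\Omega^1_B)$. There it is the pairing of $R_B$ with the Atiyah class of $E|_B$. Nilpotent endomorphisms pair to zero with this class, and the projection onto a direct summand gives a fixed multiple of the degree of that summand \cite{A}. The pairing is thus a multiple of $\sum_\alpha\alpha\deg F_\alpha$, summed over the generalized eigenbundles. It vanishes by the first part of the proof.
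\end{proof}

The second fact is a standard kind of negativity argument.

\begin{lemma}\label{flag}
Let $\rho:S\to\PP^p$ be a morphism from a smooth projective surface, generically finite onto its image. Let $E$ be a lattice that coincides with $V\otimes\OO_S$ outside finitely many curves contracted by $\rho$. If $\ch_2(E)=0$, then $E=V\otimes\OO_S$.
\end{lemma}

\begin{proof}
Take a complete flag $0=V_0\subset\dots\subset V_N=V$, and put $E_i=E\cap(V_i\otimes\OO_S(*D))$. As a subsheaf of $(V_i/V_{i-1})\otimes\OO_S(*D)\cong\OO_S(*D)$, the quotient $E_i/E_{i-1}$ is $\mathcal I_{Z_i}\otimes\OO_S(C_i)$. Here $Z_i$ is a finite subscheme and $C_i$ is a divisor supported on contracted curves. Hence
\[
0=\ch_2(E)=\sum_i\Bigl(\tfrac12C_i^2-\mathrm{length}\,Z_i\Bigr).
\]
The intersection form on contracted curves is negative definite. So all $C_i$ vanish and all $Z_i$ are empty, for every flag. Taking $i=1$ shows that every constant vector is a section of $E$. The inclusion $V\otimes\OO_S\subset E$ is an isomorphism on each graded piece, so it is an equality.
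\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Adding an idle time if necessary, we assume $p\ge2$. Take $Y$, $D$ and the normalized lattice $E$ from Lemma \ref{cover}. Let $\Gamma$ be the Galois group, $\rho:Y\to\PP^p$ the projection, and $\Pi\subset\PP^p$ the hyperplane at infinity. Call a component $B$ of $D$ \emph{bad} if $E$ differs from $V\otimes\OO_Y$ at its generic point. By Hartogs' theorem the two lattices coincide outside the bad components.

\emph{Step 1: a component with $\rho(B)=\Pi$ is not bad.} Near a general point of $B$ there are local coordinates $(z,w)$, with $w\in\C^{p-1}$, in which $\rho$ is given by
\begin{equation}\label{disc}
t=z^{-m}(1,w).
\end{equation}
The points of $B$ with $w$ real are Zariski dense in $B$. On a disc where $w$ is a real constant, the pull-back of $\omega$ has coefficients in $\kk$. By Lemma \ref{line} and the uniqueness of normalized lattices, $E$ and $V\otimes\OO_Y$ have the same restriction to this disc. If the matrix relating the two lattices, or its inverse, had a pole along $B$, it would have a pole on all these discs except those centered in a proper algebraic subset of $B$. So $B$ is not bad.

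\emph{Step 2: $E=V\otimes\OO_Y$.} Suppose that bad components exist, and let $k$ be the largest dimension of their images under $\rho$. By Step 1, $k\le p-2$. Intersect the preimages of $k$ general hyperplanes with $p-2-k$ general very ample divisors of $Y$. By Bertini's theorem the result is a smooth surface $S$, transversal to all strata of $D$, on which $\rho$ is generically finite. The lattice $E|_S$ is normalized.

Bad components with image of dimension less than $k$ do not meet $S$. Those with image of dimension $k$ meet $S$ in nonempty curves contracted by $\rho$. Since $S$ is general, $E|_S$ differs from $V\otimes\OO_S$ along these curves. This contradicts Lemmas \ref{chern} and \ref{flag}.

\emph{Step 3: construction of $\Phi$.} The fiber of $E$ at every point is now $V$. For $y\in D$, let $P_{y,\phi}\in\End V$ be the value at $y$ of the projection onto $\widehat E_{y,\phi}$, and put
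\[
\sigma_y=\sum_{\phi\in I_y}\phi\,P_{y,\phi}\in\End V\otimes\bigl(\OO(*D)/\OO\bigr)_y.
\]
On a component $B$, the projections $P_J$ onto the $E_J|_B$ are local holomorphic functions with values in $\End V$, canonical up to their order. Symmetric functions of their $(i,j)$ entries are holomorphic on the compact variety $B$, hence constant. So each $P_J$ is locally constant.

Let $y'\in D$ be near $y$, and let $B$ be a component through $y'$. By (G1), both $\sigma_y$ and $\sigma_{y'}$ equal $\sum_J\phi_JP_J$ up to terms with no pole along $B$. This holds for every such $B$, so $\sigma_y-\sigma_{y'}$ is holomorphic at $y'$. Thus the $\sigma_y$ form a global section $\sigma$ of $\End V\otimes(\OO(*D)/\OO)$. It is $\Gamma$-invariant, by the uniqueness in (G1).

Since $X$ is rational, $H^1(Y,\OO_Y)^\Gamma=H^1(X,\OO_X)=0$. Therefore $\sigma$ is the principal part of a global section of $\End V\otimes\OO(*D)$, which can be made $\Gamma$-invariant by averaging. This section descends to a polynomial map $\Phi:\C^p\to\End V$. We subtract a constant so that $\Phi(0)=0$.

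On a disc (\ref{disc}) with $w$ real, $\sigma$ restricts to the polynomial $Q$ of Lemma \ref{line}, because $g(0)=1$. Hence $\Phi(z^{-m}(1,w))=Q(z)$. Each homogeneous part of $\Phi$ thus takes a value in $\kk$ at $(1,w)$ for a dense set of real $w$, and so $\Phi(\R^p)\subset\kk$.

Fix the center $y$ of one such disc, and let $\mathcal P$ be the complex span of the commuting projections $P_{y,\phi}$. The image of $\Phi$ in $\End V/\mathcal P$ is a polynomial with no pole along $\Pi$. It is therefore constant, and hence zero. So $\Phi(\R^p)$ lies in the abelian subalgebra $\mathfrak a=\kk\cap\mathcal P$.

\emph{Step 4: curves on which $\Phi$ is constant.} Let $C\subset\C^p$ be such a curve. Choose a smooth connected projective curve $\widetilde C$ and a morphism $\gamma:\widetilde C\to Y$ such that $\rho\circ\gamma$ maps onto the closure of $C$. At a point mapped to $y\in D$, the function $\sum(\phi\circ\gamma)P_{y,\phi}$ is holomorphic. The projections are linearly independent, so every $\phi\circ\gamma$ is holomorphic. By (\ref{good}) and Step 2, the pull-back of $\omega$ has at most a simple pole at this point, and the eigenvalues of its residue lie in $W$.

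The equation $df=\omega f$ has an invertible matrix solution $f$ holomorphic on all of $\C^p$, so the local monodromy is trivial. The eigenvalues of the residue are therefore integers, and so they vanish. A residue with only zero eigenvalues is nonresonant, so its product with $2\pi i$ exponentiates to a conjugate of the monodromy. Being nilpotent, the residue must be zero.

Thus the pull-back of $\omega$ is holomorphic on $\widetilde C$, and the pull-back of $f$ extends holomorphically to this compact curve. Hence $f$ is constant on $C$, and $\omega=df\,f^{-1}$ restricts to zero on $C$.

\emph{Step 5: the rank.} Let $t\in\C^p$ be a point where $d\Phi$ has maximal rank. The fiber of $\Phi$ is smooth at $t$, and every vector in $\ker d\Phi_t$ is tangent to an algebraic curve in the fiber that is smooth at $t$. By Step 4, $\ker d\Phi_t\subset\ker\omega_t$. So the rank of $\omega_t$ is at most $\dim\mathfrak a\le\rk\kk$. Such points are dense, and the bound holds everywhere by semicontinuity.
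\end{proof}

\section{Applications to classical and quantum Hamiltonians}

We first apply Theorems \ref{main} and \ref{explicit} to some algebras of mechanics, none of which is solvable. We use canonical coordinates $(\lambda,\mu)$ on $T^*\R^d$ with $\{\mu_i,\lambda_j\}=\delta_{ij}$.

\begin{example}
For $d\ge2$ the conformal Hamiltonians
\[
h_1=\tfrac12|\mu|^2,\qquad h_2=-\tfrac12|\lambda|^2,\qquad h_3=-\lambda\cdot\mu
\]
span $\mathfrak{sl}_2(\R)$, with $\{h_1,h_2\}=h_3$, $\{h_3,h_1\}=2h_1$ and $\{h_3,h_2\}=-2h_2$. This is a basis of the kind used in Theorem \ref{explicit} ii). Formula (\ref{tri}) gives
\[
H_1=h_1,\qquad H_2=h_2+t_1h_3-t_1^2h_1,\qquad H_3=h_3-2t_1h_1+2t_2H_2,
\]
and $\Delta\equiv1$.
\end{example}

\begin{example}
The Poincar\'e algebra has Levi factor $\mathfrak{sl}_2(\C)$, and the algebra of Hamiltonians of degree at most two on $T^*\R^d$ has Levi factor $\mathfrak{sp}(2d,\R)$. Both have triangular polynomial deformations with $\Delta\equiv1$. The de Sitter algebra $\mathfrak{so}(4,1)$ is not quasi-split, but it has nondegenerate polynomial deformations by Theorem \ref{main}.
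\end{example}

\begin{example}
The three components of angular momentum span $\mathfrak{so}(3)$. Every Frobenius family made of them has rank at most one, so they have no polynomial deformation of any degree. The largest rank is $4$ for the six-dimensional Euclidean algebra $\mathfrak e(3)$, and $8$ for the ten-dimensional Galilei algebra.
\end{example}

\begin{remark}
The obstruction depends on the real form, since $\mathfrak{so}(3)$ and $\mathfrak{sl}_2(\R)$ have the same complexification. It also depends on polynomiality. For $x\in\mathfrak{so}(N)$ the Cayley transform $f=(1+x)(1-x)^{-1}$ gives
\[
df\,f^{-1}=2(1-x)^{-1}\,dx\,(1+x)^{-1}.
\]
This is a rational solution of (\ref{zc}) with no real poles and with full rank everywhere.
\end{remark}

Finally, consider the multi-time Schr\"odinger equations $i\,\partial\psi/\partial t_j=\widehat H_j(t)\psi$ for an $N$-level system. Their compatibility is the integrability condition of \cite{SY}. For real symmetric matrices it forces the $\widehat H_j$ to commute, as observed there, so at most $N$ of them are linearly independent at any time. For complex Hermitian matrices there is no such bound in general, as the Maurer--Cartan form of $U(N)$ shows. Theorem \ref{compact}, applied to $H_j=-i\widehat H_j\in\mathfrak u(N)$, restores the bound in the polynomial case.

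\begin{corollary}
Let $\widehat H_1,\dots,\widehat H_p$ be Hermitian $N\times N$ matrices, polynomial in $t_1,\dots,t_p$, whose multi-time Schr\"odinger equations are compatible. At every real time they span a space of dimension at most $N$. Constant diagonal matrices attain this bound.
\end{corollary}

\end{document}
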